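\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Gp}{\operatorname{G}_{\{p\}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Galois representations ramified at one prime]{A short construction of Galois representations ramified at one prime and with large image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p\geq 5$ and every $n\geq 2$, we construct infinitely many representations $\op{Gal}(\bar{\Q}/\Q)\to\op{GL}_n(\Z_p)$, unramified outside $\{p,\infty\}$, whose image contains the kernel of $\op{SL}_n(\Z_p)\to\op{SL}_n(\F_p)$. This gives a short proof of a theorem of A.~Ray. It also dispenses with his Vandiver-type hypothesis, and lowers the level of the congruence subgroup to $p$. The proof uses three explicit unipotent matrices and classical facts about the $p$-th cyclotomic field.
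\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an integer $n\geq 2$. A $p$-adic form of the inverse Galois problem asks for representations of $\op{Gal}(\bar{\Q}/\Q)$ with large image in $\op{GL}_n(\Z_p)$ and with as little ramification as possible. Write $\Q_{\{p\}}$ for the maximal extension of $\Q$ unramified outside $\{p,\infty\}$, and put
\[
\Gp:=\op{Gal}(\Q_{\{p\}}/\Q),\qquad
\cU_t:=\ker\big(\op{SL}_n(\Z_p)\to\op{SL}_n(\Z/p^t\Z)\big).
\]

\begin{question}[cf.\ \cite{Ray21}]\label{question}
Is there a continuous representation $\Gp\to\op{GL}_n(\Z_p)$ whose image contains $\cU_t$ for some $t$?
\end{question}

R.~Greenberg \cite{Gre} gave a positive answer for regular primes $p\geq 4\lfloor n/2\rfloor+1$. A.~Ray \cite{Ray21} treated primes that are large in terms of $n$ and their index of irregularity. C.~Maire \cite{Mai} treated all $n$ when $p\equiv 3\pmod 4$; for $p\equiv 1\pmod 4$ his general result allows ramification at $2$. The theorem that concerns us here is the main result of \cite{Ray22}. It provides infinitely many representations as in Question \ref{question}, with
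\begin{equation}\label{old level}
t=8(n^2-n)\big(3+\lfloor\log_p(2^n+1)\rfloor\big)+8,
\end{equation}
for every prime $p\geq 7$ such that
\begin{equation}\label{old assumption}
\cC(\bar\chi^{1+k})=\cC(\bar\chi^{p-k})=0\quad\text{for some odd $k$ with } 3\leq k\leq (p-1)/2.
\end{equation}
Here $\cC$ is the class group of $\Q(\mu_p)$ modulo $p$-th powers, and $\cC(\bar\chi^i)$ is its eigenspace for the $i$-th power of the mod-$p$ cyclotomic character $\bar\chi$.

There have been two recent advances. D.~Lim and C.~Maire \cite{LM} obtain an explicit value of $t$, growing with $n$, with the same ramification as in \cite{Mai}. Ray \cite{Ray26} answers Question \ref{question} for all odd $p$, and for more general reductive groups, by means of Iwasawa theory and relative deformation theory. His theorem does not specify $t$.

\subsection{Statement of the main result}
We show that one may take $t=1$, and that no hypothesis on the class group is required.

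\begin{theorem*}[Theorem \ref{main thm}]
Let $p\geq 5$ be a prime and let $n\geq 2$. There are infinitely many pairwise non-isomorphic continuous representations $\Gp\to\op{GL}_n(\Z_p)$ whose image is open and contains $\cU_1$.
\end{theorem*}

Since $\cU_1\supseteq\cU_t$ for all $t\geq 1$, and in particular for the value \eqref{old level}, this contains the main theorem of \cite{Ray22}.

\subsection{Method of proof}
We choose the image first. It is a group $\Gamma=P\rtimes\Delta$, where $\Delta=\op{Gal}(\Q(\mu_p)/\Q)$ and $P$ is a pro-$p$ group generated by three matrices, on which $\Delta$ acts through the Teichm\"uller lifts of $1$, $\bar\chi$ and $\bar\chi^{-1}$. For each of these three mod-$p$ characters, $H^1$ is non-zero and $H^2$ is zero. The first fact gives a surjection from $\Gp$ onto $\Gamma$ modulo the Frattini subgroup of $P$. The second allows us to lift it to $\Gamma$, and any lift is surjective.

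This framework is not new. It is due to Greenberg \cite{Gre} in the setting of free pro-$p$ Galois groups, and Maire \cite{Mai} extended it by requiring only that the relevant obstruction groups vanish. It is close to the prime-to-adjoint principle of N.~Boston \cite{Bos}; see also \cite{BM}. The simplification comes from two choices made within it.

The first is to use $\bar\chi^{\pm1}$ in place of the characters $\bar\chi^{\pm k}$ of \cite{Ray22}. The argument there cannot be applied with $k=1$, because it needs the local group $H^2(\Q_p,\mu_p^{\otimes k})$ to vanish. The global groups vanish nevertheless when $k=1$, by classical results that hold for every $p\geq 5$.

The second is the choice of matrices. As in \cite{LM}, one generator is fixed by $\Delta$ and moves vectors around in two off-diagonal blocks, and commutators of these blocks give the rest. In \cite{LM} and \cite{Ray22} the acting elements are diagonal, and powers of $p$ are lost in separating their eigenvalues. We use a single unipotent Jordan block, which has a cyclic vector over $\Z_p$. Nothing is lost, and the image is controlled by row reduction. As a result we need no Lie algebras, no Iwasawa theory, no Poitou--Tate duality, and no cohomology with coefficients modulo higher powers of $p$.

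\subsection{Organization}
Section \ref{s 2} contains the arithmetic input and the definition of $\Gamma$. Section \ref{s 3} realizes $\Gamma$ as a quotient of $\Gp$, and section \ref{s 4} shows that its closed commutator subgroup contains $\cU_1$. The theorem is deduced in section \ref{s 5}.

\section{Preliminaries}\label{s 2}

From now on $p\geq 5$ and $n\geq 2$. All homomorphisms and cochains are continuous. Put $K:=\Q(\mu_p)$, $\op{G}_K:=\op{Gal}(\Q_{\{p\}}/K)$ and $\Delta:=\op{Gal}(K/\Q)$. Let $\chi$ be the $p$-adic cyclotomic character and $\omega:\Delta\to\Z_p^\times$ the Teichm\"uller lift of $\bar\chi$. We write $\F_p(j)$ for $\F_p$ with action $\bar\chi^j$. Every $\F_p[\Delta]$-module $X$ is the direct sum of its eigenspaces $X(\bar\chi^i)$, $0\leq i\leq p-2$.

\subsection{The cohomology of three characters}
We use the following textbook results.
\begin{enumerate}
\item[(a)] One has $\cC(\bar\chi^0)=\cC(\bar\chi^1)=0$ \cite[Proposition 6.16]{Was}.
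\item[(b)] (Herbrand's theorem.) If $i$ is odd, $3\leq i\leq p-2$ and $\cC(\bar\chi^i)\neq 0$, then $p$ divides the numerator of the Bernoulli number $B_{p-i}$ \cite[Theorem 6.17]{Was}.
\item[(c)] (Reflection.) If $i$ is even, then $\dim\cC(\bar\chi^i)\leq\dim\cC(\bar\chi^{p-i})$ \cite[Theorem 10.9]{Was}.
\item[(d)] (The unit theorem.) If $i$ is even and $2\leq i\leq p-3$, then the $\bar\chi^i$-eigenspace of $\mathcal{O}_K^\times/(\mathcal{O}_K^\times)^p$ has dimension one \cite[\S 8.3]{Was}.
\item[(e)] (The Kummer sequence.) For $R:=\mathcal{O}_K[1/p]$, there are $\Delta$-equivariant exact sequences
\begin{gather*}
0\to R^\times/(R^\times)^p\to H^1(\op{G}_K,\mu_p),\\
0\to \op{Cl}(R)/p\to H^2(\op{G}_K,\mu_p)\to\bigoplus_{v\mid p}\F_p\xrightarrow{\ \sum\ }\F_p,
\end{gather*}
where $v$ runs over the primes of $K$ above $p$, and the map to the direct sum is given by the local Brauer invariants \cite[(8.3.4) and (8.3.11)]{NSW}.
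\end{enumerate}

\begin{proposition}\label{cohomology}
For $j\in\{0,1,-1\}$, we have
\[H^1(\Gp,\F_p(j))\neq 0\qquad\text{and}\qquad H^2(\Gp,\F_p(j))=0.\]
\end{proposition}

\begin{proof}
As $\#\Delta$ is prime to $p$ and $\F_p(j)\simeq\mu_p\otimes\F_p(j-1)$, restriction gives isomorphisms
\begin{equation}\label{restriction}
H^q(\Gp,\F_p(j))\simeq H^q(\op{G}_K,\F_p(j))^\Delta\simeq H^q(\op{G}_K,\mu_p)(\bar\chi^{1-j}).
\end{equation}
The eigenspaces to be examined are therefore those for $\bar\chi^0$, $\bar\chi^1$ and $\bar\chi^2$.

In $R^\times/(R^\times)^p$, these three eigenspaces contain respectively the class of $p$, the class of a primitive $p$-th root of unity $\zeta$, and the class of a unit provided by (d). None of the three is a $p$-th power in $K$. By (e), this proves the assertion about $H^1$.

The only prime of $K$ above $p$ is the principal ideal $(1-\zeta)$. Hence the map $\sum$ in (e) is injective, and $H^2(\op{G}_K,\mu_p)\simeq\op{Cl}(R)/p=\cC$. The eigenspaces $\cC(\bar\chi^0)$ and $\cC(\bar\chi^1)$ vanish by (a). Since $B_2=1/6$, we have $\cC(\bar\chi^{p-2})=0$ by (b), and so $\cC(\bar\chi^2)=0$ by (c).
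\end{proof}

\subsection{The group \texorpdfstring{$\Gamma$}{Gamma}}
Let $I$ be the $n\times n$ identity matrix and let $e_{i,j}$ be the matrix units. For $i\neq j$, put $E_{i,j}(a):=I+ae_{i,j}$. Let $P$ be the closed subgroup of $\op{SL}_n(\Z_p)$ generated by
\[
x:=I+\sum_{i=1}^{n-2}e_{i,i+1},\qquad y:=E_{n-1,n}(1),\qquad z:=E_{n,1}(p).
\]
When $n=2$, this means that $x=I$. These matrices come from the usual $n$ generators $E_{i,i+1}(1)$, $E_{n,1}(p)$ of a Sylow pro-$p$ subgroup of $\op{SL}_n(\Z_p)$ (cf.\ \cite{Gre,CR}), by merging the first $n-2$ into one. They are upper unitriangular modulo $p$, so $P$ is a pro-$p$ group.

We identify $\delta\in\Delta$ with the matrix $\op{diag}(\omega(\delta),\dots,\omega(\delta),1)$. Then
\begin{equation}\label{action}
\delta x\delta^{-1}=x,\qquad \delta y\delta^{-1}=y^{\omega(\delta)},\qquad \delta z\delta^{-1}=z^{\omega(\delta)^{-1}}.
\end{equation}
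Thus $\Delta$ normalizes $P$, and $\Gamma:=P\Delta=P\rtimes\Delta$ is a closed subgroup of $\op{GL}_n(\Z_p)$.

\section{The lifting argument}\label{s 3}

Let $\Phi$ be the Frattini subgroup of $P$, that is, the closure of $P^p[P,P]$. It is open and normal in $\Gamma$. Since $P$ is a pro-$p$ group, the only closed subgroup of $P$ that maps onto $P/\Phi$ is $P$ itself.

\begin{lemma}\label{first step}
There is a surjection $\rho_1:\Gp\to\Gamma/\Phi$ whose composite with $\Gamma/\Phi\to\Delta$ is the natural map.
\end{lemma}

\begin{proof}
Put $V:=\F_p(0)\oplus\F_p(1)\oplus\F_p(-1)$. By Proposition \ref{cohomology}, there is a cocycle $f:\Gp\to V$ none of whose three components is a coboundary. It defines a homomorphism
\[\Gp\to V\rtimes\Delta,\qquad g\mapsto (f(g),g|_K).\]
The image $f(\op{G}_K)$ of the normal subgroup $\op{G}_K$ is a $\Delta$-submodule of $V$. Its projection to each summand is non-zero, because restriction to $\op{G}_K$ is injective on $H^1$ by \eqref{restriction}. The characters $1,\bar\chi,\bar\chi^{-1}$ are distinct since $p\geq 5$. Hence $f(\op{G}_K)=V$, and the homomorphism is surjective.

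By \eqref{action}, sending the three basis vectors of $V$ to $x,y,z$ defines a $\Delta$-equivariant surjection $V\to P/\Phi$. Let $\rho_1$ be the composite $\Gp\to V\rtimes\Delta\to (P/\Phi)\rtimes\Delta=\Gamma/\Phi$.
\end{proof}

\begin{proposition}\label{lifting}
There is a surjection $\rho:\Gp\to\Gamma$.
\end{proposition}

\begin{proof}
Let $J\subset M_n(\Z_p)$ consist of the matrices that are strictly upper triangular modulo $p$, and let $J^m$ be the $\Z_p$-span of the products of $m$ elements of $J$. Conjugation by $\Gamma$ preserves $J$, and
\[pJ^m\subseteq J^{m+1}\subseteq J^m,\qquad J^n\subseteq pM_n(\Z_p)\subseteq J.\]
So the groups $N_m:=\Phi\cap(I+J^m)$, for $m\geq 1$, form a decreasing sequence of open normal subgroups of $\Gamma$ with trivial intersection. As $P\subseteq I+J$, we have $N_1=\Phi$.

The map $I+b\mapsto b$ embeds $N_m/N_{m+1}$ in the $\F_p$-vector space $J^m/J^{m+1}$, compatibly with conjugation by $\Gamma$. The group $P$ acts trivially on this space, again because $P\subseteq I+J$. The group $\Delta$ acts on each $e_{i,j}$ by $1$, $\omega$ or $\omega^{-1}$, so no other character occurs in a subquotient of $M_n(\Z_p)$. Therefore $N_m/N_{m+1}$ is a direct sum of modules $\F_p(j)$ with $j\in\{0,1,-1\}$.

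Suppose that $\rho_1$ has been lifted to $\rho_m:\Gp\to\Gamma/N_m$. The obstruction to lifting $\rho_m$ to $\Gamma/N_{m+1}$ is a class in $H^2(\Gp,N_m/N_{m+1})$, where $\Gp$ acts through $\rho_m$ \cite[(3.5.9)]{NSW}. This is the action through the natural map $\Gp\to\Delta$, so the group vanishes by Proposition \ref{cohomology}. By induction we obtain compatible lifts $\rho_m$ for all $m$, and hence a lift
\[\rho:\Gp\to\varprojlim_m\Gamma/N_m=\Gamma\]
of $\rho_1$. As $\rho_1$ is surjective, $\rho(\Gp)\cap P$ maps onto $P/\Phi$, and so equals $P$. Since $\rho(\Gp)$ also maps onto $\Delta$, it equals $\Gamma$.
\end{proof}

\section{Controlling the image}\label{s 4}

\begin{proposition}\label{image}
The closure $\Gamma'$ of the commutator subgroup of $\Gamma$ contains $\cU_1$.
\end{proposition}

\begin{proof}
Taking $\omega(\delta)=-1$ in \eqref{action}, we see that $y^2$ and $z^2$ lie in $\Gamma'$. Since $\Gamma'$ is closed and $p$ is odd, it contains $E_{n-1,n}(a)$ and $E_{n,1}(b)$ for all $a\in\Z_p$ and $b\in p\Z_p$. It is normalized by $x$, and
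\begin{align*}
xE_{i,n}(a)x^{-1}&=E_{i,n}(a)E_{i-1,n}(a) &&(2\leq i\leq n-1),\\
x^{-1}E_{n,j}(b)x&=E_{n,j}(b)E_{n,j+1}(b) &&(1\leq j\leq n-2).
\end{align*}
By induction, $\Gamma'$ contains $E_{i,n}(a)$ and $E_{n,j}(b)$ for all $i,j<n$, $a\in\Z_p$ and $b\in p\Z_p$. For distinct $i,j<n$ we have $[E_{i,n}(1),E_{n,j}(b)]=E_{i,j}(b)$. Thus $\Gamma'$ contains every elementary matrix $E_{i,j}(b)$ with $b\in p\Z_p$.

Next, let $u=1+b$ with $b\in p\Z_p$, and use the identity
\[
\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}
=\begin{pmatrix}1&0\\-b/u&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\b&1\end{pmatrix}
\begin{pmatrix}1&-1/u\\0&1\end{pmatrix}
\]
in rows and columns $i$ and $n$, for each $i<n$. The four factors on the right lie in $\Gamma'$. Taking products over $i$, we find that $\Gamma'$ contains every diagonal matrix in $\cU_1$.

A matrix in $\cU_1$ has units on the diagonal and multiples of $p$ elsewhere. Clearing its columns one at a time by row operations $E_{i,j}(b)$ with $b\in p\Z_p$ turns it into a diagonal matrix in $\cU_1$. It therefore lies in $\Gamma'$.
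\end{proof}

\section{Proof of the main result}\label{s 5}

\begin{theorem}\label{main thm}
Let $p\geq 5$ be a prime and let $n\geq 2$. There are infinitely many pairwise non-isomorphic continuous representations $\Gp\to\op{GL}_n(\Z_p)$ whose image is open and contains $\cU_1$.
\end{theorem}

\begin{proof}
Let $\rho:\Gp\to\Gamma\subset\op{GL}_n(\Z_p)$ be the surjection of Proposition \ref{lifting}, and put $\varrho_r:=\rho\otimes\chi^r$ for each integer $r\geq 1$. On the closed commutator subgroup of $\Gp$, the representations $\varrho_r$ and $\rho$ agree, and $\rho$ maps this subgroup onto $\Gamma'$. By Proposition \ref{image}, the image of $\varrho_r$ contains $\cU_1$.

The characters $\det\varrho_r=\chi^{nr}\det\rho$ are pairwise distinct, so the $\varrho_r$ are pairwise non-isomorphic. Since $P\subseteq\op{SL}_n(\Z_p)$, the character $\det\rho$ has finite order, and so $\det\varrho_r$ has open image in $\Z_p^\times$. The image of $\varrho_r$ is thus a closed subgroup of finite index in $\op{GL}_n(\Z_p)$, and is open.
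\end{proof}

\begin{remark}
Although we have not used it, hypothesis \eqref{old assumption} holds for every $p\geq 7$, with $k=3$. Indeed, $\cC(\bar\chi^4)=0$ by (b) and (c), because $B_4=-1/30$, and $\cC(\bar\chi^{p-3})=0$ by a theorem of M.~Kurihara \cite{Kur}. Kurihara's theorem depends on results about $K_4(\Z)$, which the choice $k=1$ avoids.
\end{remark}

\begin{thebibliography}{Ray26}

\bibitem[BM]{BM} G.~B\"ockle and A.~M\'ezard, \emph{The prime-to-adjoint principle and unobstructed Galois deformations in the Borel case}, J. Number Theory \textbf{78} (1999), 167--203.

\bibitem[Bos]{Bos} N.~Boston, \emph{Explicit deformation of Galois representations}, Invent. Math. \textbf{103} (1991), 181--196.

\bibitem[CR]{CR} C.~Cornut and J.~Ray, \emph{Generators of the pro-$p$ Iwahori and Galois representations}, arXiv:1611.06084.

\bibitem[Gre]{Gre} R.~Greenberg, \emph{Galois representations with open image}, Ann. Math. Qu\'ebec \textbf{40} (2016), 83--119.

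\bibitem[Kur]{Kur} M.~Kurihara, \emph{Some remarks on conjectures about cyclotomic fields and $K$-groups of $\Z$}, Compositio Math. \textbf{81} (1992), 223--236.

\bibitem[LM]{LM} D.~Lim and C.~Maire, \emph{Construction of non-odd Galois representations with large image}, arXiv:2608.04577.

\bibitem[Mai]{Mai} C.~Maire, \emph{On Galois representations with large image}, arXiv:2104.02505.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Grundlehren Math. Wiss. \textbf{323}, Springer, 2008.

\bibitem[Ray21]{Ray21} A.~Ray, \emph{Constructing Galois representations ramified at one prime}, arXiv:2012.08122.

\bibitem[Ray22]{Ray22} A.~Ray, \emph{Galois representations ramified at one prime and with suitably large image}, arXiv:2210.10152.

\bibitem[Ray26]{Ray26} A.~Ray, \emph{Galois representations ramified at one prime via relative deformation theory}, arXiv:2609.03954.

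\bibitem[Was]{Was} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Grad. Texts in Math. \textbf{83}, Springer, 1997.

\end{thebibliography}
\end{document}
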